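\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ctw}{C_{\mathrm{tw}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[End rotation of a fluctuating rod]{End rotation of a thermally fluctuating open rod: a universal critical torque, and the validity of Fuller's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twistable worm-like chain, without thickness or short-distance cut-off, pulled and twisted between two plates. Its end rotation is given by the open link, which is not a local functional of the configuration. We prove that for the unknotted chain the free energy per unit length is finite below a critical torque and infinite above it. This torque is positive and finite, and in units of $k_BT$ it is an absolute constant. If knots are admitted, the partition function is infinite at every non-zero torque, whatever the length and the tension. For all subcritical torques we show that Fuller's single-integral formula gives the free energy at large tension $F$ with an error of at most $e^{-c\sqrt F}$, which proves the Moroz--Nelson law for the effective torsional stiffness. The proofs rest on an extension of the Euler-angle formula for the link to all unknotted rods, with an error controlled by a non-crossing family of near self-contacts.
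\end{abstract}

\maketitle

\section{Introduction}

A moment $M$ applied to the end of a rod does work $MR$, where $R$ is the end rotation. For a rod in a heat bath, such as a DNA molecule in a magnetic trap, this work enters a Boltzmann factor. One then needs $R$ for every configuration, since even very rare ones matter if their end rotation is large enough. This paper asks whether the resulting ensemble exists, and whether it agrees with the approximation that is used to interpret experiments.

Van der Heijden, Peletier \& Planqu\'e \cite{HPP} identify $R$ with $2\pi$ times the link of an open rod. For rods that can be reached from the straight state without self-intersection and without violating Fuller's non-opposition condition \cite{Fuller}, they derive the Euler-angle formula
\begin{equation}\label{eq:euler}
R=\int[\dot\phi+\dot\psi].
\end{equation}
They also stress that statistical averages must respect the topological constraints. A long fluctuating rod does not stay in their class, however, and the consequences have been disputed. Moroz \& Nelson \cite{MN} use \eqref{eq:euler} in a perturbation expansion about the straight state. Bouchiat \& M\'ezard \cite{BM} use it for all configurations and find that the model has no continuum limit. Rossetto \& Maggs \cite{RM} blame this on \eqref{eq:euler}, and observe numerically that the true writhe has finite variance. Samuel, Sinha \& Ghosh \cite{SSG} reply that the true writhe needs a cut-off as well, because a sufficiently thin ply stores any amount of link at negligible bending energy.

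An example shows what is at stake. Confining a unit length of chain to a tube of radius $\eps^{3/2}$ costs a free energy of order $1/\eps$ \cite{Odijk}. Two strands confined in this way can be wound round each other about $1/\eps$ times at comparable cost, and the moment then does work of order $M/\eps$. Cost and gain scale alike as $\eps\to0$, which suggests a threshold of order $k_BT$. Now let $N$ strands pass through the ply in the same direction. Each turn stores $N(N-1)$ units of link, and for large $N$ the gain wins at any torque. These configurations are knotted. Any proof that the ensemble exists must therefore make quantitative use of the knot type, at all length scales at once.

\medskip
Our contributions are the following.
\begin{enumerate}
\item We extend \eqref{eq:euler} to unknotted rods of arbitrary shape. Although the writhe involves all pairs of points on the rod, the error is bounded in terms of near self-contacts that form a \emph{non-crossing} pattern, like the contacts in a branched ply.
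\item We prove that the unknotted chain has a finite free energy below a critical torque $M_c\in(0,\infty)$, which is independent of the tension and of the elastic constants. No cut-off is needed. Without the knot constraint the critical torque is zero.
\item For $|M|<M_c$ we prove that \eqref{eq:euler} gives the correct free energy at high tension, up to an exponentially small error. The formula of Moroz \& Nelson follows.
\end{enumerate}

Section~\ref{sec:model} defines the ensemble and states the main theorems. Section~\ref{sec:geom} contains the extension of \eqref{eq:euler}. We use it in Section~\ref{sec:crit} to establish the critical torque, and treat high tension in Section~\ref{sec:tension}. Section~\ref{sec:critique} examines the hypotheses and says what remains open, and Section~\ref{sec:disc} relates the results to the literature. One probabilistic estimate is proved in the appendix.

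\section{Results: End rotation and free energy}\label{sec:model}

A \emph{rod} is a pair $(r,d_1)$, where $r\in C^1([0,L];\R^3)$ has unit tangent $t=\dot r$ and $d_1$ is a continuous unit normal field. We write $d_2=t\times d_1$ and $z=r\cdot e_3$, and let $\theta$ be the angle between $t$ and $e_3$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{defn}
A rod is \emph{spanning} if $r$ is injective, $z(0)<z(s)<z(L)$ for $0<s<L$, and $\theta<\pi/2$ at both ends. Its \emph{closure} consists of two short circular arcs that turn the end tangents to $e_3$, two vertical segments, and a simple distant connection in a vertical plane. The rod is \emph{unknotted} if the resulting closed curve is. Extending $d_1$ continuously round this curve, we define the \emph{end rotation} by
\[
R=2\pi\,Lk-\int_{\mathrm{closure}}\dot d_1\cdot d_2 .
\]
\end{defn}

Thus $R/2\pi$ is the open link of \cite{HPP}, with the closure dictated by the plates through the two ends. It is continuous under $C^1$ perturbations of $r$ and $C^0$ perturbations of $d_1$. We use two classical facts about closed rods: $Lk=Tw+Wr$ \cite{Cal}, and $2\pi(1+Wr)$ equals, modulo $4\pi$, the area enclosed by the tantrix \cite{Fuller}. By the second, \emph{during an isotopy $2\pi Wr$ changes by the signed area swept out by the tantrix}.

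For a unit vector $\alpha$ let $\chi_\alpha=\phi+\psi$, where $(\vartheta,\psi,\phi)$ are the Euler angles of $(d_1,d_2,t)$ with polar axis $\alpha$. This angle is regular wherever $t\ne-\alpha$, and on smooth rods
\begin{equation}\label{eq:chi}
d\chi_\alpha=\dot d_1\cdot d_2\,ds+(1-\cos\vartheta)\,d\psi .
\end{equation}
The increment of a continuously varying angle is denoted by $\Delta$.

\begin{lem}\label{lem:R}
The end rotation of spanning rods has the following properties.
\begin{enumerate}
\item[(a)] Let $e$ be a horizontal unit vector with $t\neq\pm e$ throughout. Then $R=2\pi w_e+\Delta\beta_e$. Here $w_e$ is the signed crossing number in the projection along $e$, and $\beta_e$ is the angle from the normal component of $e$ to $d_1$. The increment includes the two short arcs, along which $d_1$ is carried without twist.
\item[(b)] If a rod consists of consecutive spanning rods, then their end rotations add up to $R$, and it is unknotted if and only if they all are.
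\item[(c)] If $\theta<\pi/2$ throughout, then the rod is unknotted and $R=\Delta\chi_{e_3}$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may take the rod smooth and $e$ generic. The framing by $e$ has link $w_e$, and has zero total twist on the planar part of the closure. This gives (a). In (b) the crossing numbers add, and the contributions of the two short arcs at a junction cancel. The closed curve is the connected sum of those of the pieces. In (c) the two sides agree modulo $2\pi$, by \eqref{eq:chi} and the classical facts. They remain continuous as we contract the rod horizontally to a segment, where they are equal.
\end{proof}

We measure energy in units of $k_BT$ and length in units of the bending persistence length. The \emph{worm-like chain} is the following random rod. Its initial frame is uniformly distributed, $r(0)=0$, and $t$ is Brownian motion on $S^2$ with generator $\frac12\nabla^2$. The director $d_1$ is obtained by parallel transport along $t$, followed by a rotation through an independent Brownian angle of variance $s/\Ctw$. Here $\Ctw\in(0,\infty]$ is the torsional stiffness. The shapes of the chain on non-overlapping intervals, each taken modulo rigid motions, are independent, and their laws are invariant under reversal of $s$.

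\begin{defn}
Let $\Sigma\subset S^2$ be the cap $\theta\le\pi/3$, and let $\cU_L$ be the event that the chain on $[0,L]$ is spanning and unknotted, with $t(0),t(L)\in\Sigma$. For a tension $F\ge0$ and a torque $M\in\R$ put
\[
Z_L(F,M)=\E\bigl[e^{Fz(L)+MR};\,\cU_L\bigr],\qquad
G(F,M)=\lim_{L\to\infty}\frac1L\log Z_L(F,M).
\]
\end{defn}

Up to sign, $G$ is the free energy per unit length. Our first main result settles when it is finite.

\begin{thm}\label{thm:main}
The limit $G$ exists in $(-\infty,\infty]$. There are absolute constants $0<M_c\le M_1<\infty$ such that, for all $F\ge0$ and all $\Ctw$:
\begin{enumerate}
\item[(a)] $G(F,M)<\infty$ if $|M|<M_c$, and $G(F,M)=\infty$ if $|M|>M_c$;
\item[(b)] for every $L>0$, $Z_L(F,M)$ is finite if $|M|<M_c$ and infinite if $|M|>M_1$;
\item[(c)] if the word `unknotted' is deleted from the definition of $\cU_L$, then $Z_L(F,M)=\infty$ for every $L>0$ and every $M\ne0$.
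\end{enumerate}
\end{thm}

The second compares $G$ with the free energy $G_0$ of the \emph{directed} chain, defined by replacing $\cU_L$ with the event that $t$ stays in $\Sigma$. On that event \eqref{eq:euler} is exact, and $G_0$ is an eigenvalue of the explicit operator \eqref{eq:H} below, shifted by $M^2/2\Ctw$.

\begin{thm}\label{thm:MN}
Let $|M|<M_c$. There is a $c>0$ such that for all sufficiently large $F$
\begin{equation}\label{eq:sandwich}
0\le G(F,M)-G_0(F,M)\le e^{-c\sqrt F}.
\end{equation}
Consequently, as $F\to\infty$,
\begin{equation}\label{eq:MN}
G(F,M)-G(F,0)=\frac{M^2}2\Bigl(\frac1{\Ctw}+\frac{1+o(1)}{4\sqrt F}\Bigr).
\end{equation}
\end{thm}

The bracket in \eqref{eq:MN} is the inverse effective torsional stiffness predicted in \cite{MN}.

The twist angle adds to $R$ an independent Gaussian variable, and so multiplies all partition functions by $e^{M^2L/2\Ctw}$. \emph{In the proofs we therefore take $\Ctw=\infty$.} Then \eqref{eq:chi} holds in the Stratonovich sense, without the twist term. By the skew-product decomposition of spherical Brownian motion, $\Delta\chi_\alpha$ is, given the path of $\vartheta$, a centred Gaussian with variance $\int\tan^2(\vartheta/2)\,ds$. Hence for functions $f$ of $\theta$ alone
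\begin{equation}\label{eq:FK}
\E\bigl[e^{Fz(u)+M\Delta\chi_{e_3}}f(t(u));\ t([0,u])\subset\Sigma\bigm| t(0)\bigr]=(e^{uH}f)(t(0)),
\end{equation}
where
\begin{equation}\label{eq:H}
H=\tfrac12\nabla^2+F\cos\theta+\tfrac12M^2\tan^2(\theta/2)
\end{equation}
with Dirichlet conditions on $\partial\Sigma$. So $G_0$ is the largest eigenvalue of $H$, and by Lemma~\ref{lem:R}(c)
\begin{equation}\label{eq:lower}
Z_L(F,M)\ge c(F,M)\,e^{LG_0}.
\end{equation}

\section{Results: Euler angles for unknotted rods}\label{sec:geom}

This section is deterministic. A \emph{dyadic interval} is a closed interval obtained from $[0,L]$ by repeated halving. Put $\osc Q=\sup_{x,y\in Q}|t(x)-t(y)|$ and $\delta=1/10$. Suppose that $[0,L]$ is partitioned into consecutive dyadic intervals $I_1,\dots,I_n$, called \emph{arcs}, with $\osc I_i\le\delta$. Let $\alpha_i$ be the tangent at the left end of $I_i$, and let $\Theta_i$ be the increment of $\chi_{\alpha_i}$ over $I_i$. Thus $\Theta_i$ is the integral \eqref{eq:euler} over one arc, with a polar axis suited to that arc.

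\begin{defn}
A \emph{collision} is a triple $(x,x',\ell)$ with $\ell\le\max|I_i|$, where $x<x'$ lie in distinct non-adjacent arcs and are interior to dyadic intervals $Q,Q'$ of length $\ell$ with $\conv r(Q)\cap\conv r(Q')\ne\emptyset$. A family of collisions is \emph{non-crossing} if all its points are distinct and no two members satisfy $x<y<x'<y'$. Its \emph{shadow} $\cT$ is the set of dyadic intervals $Q$ that are contained in an arc and contain a point of some member with $\ell\le|Q|$.
\end{defn}

\begin{thm}\label{thm:geom}
There is an absolute constant $C$ with the following property. For every unknotted spanning rod and every partition into arcs there is a finite non-crossing family of collisions whose shadow satisfies
\[
\Bigl|R-\sum_{i=1}^n\Theta_i\Bigr|\le C\,(n+\#\cT).
\]
\end{thm}

The knot type enters through the lowest coefficient $\Gamma$ of the HOMFLYPT polynomial \cite{LM}. This is a knot invariant whose values are non-zero Laurent polynomials in $a$, and it equals $1$ on the unknot. Suppose that the knots $P_\pm$ differ at one crossing, whose oriented smoothing has components $P_1,P_2$ with linking number $k$. Then
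\begin{equation}\label{eq:skein}
a\,\Gamma(P_+)-a^{-1}\Gamma(P_-)=(a-a^{-1})\,a^{-2k}\,\Gamma(P_1)\,\Gamma(P_2).
\end{equation}

The writhe of an embedded closed polygon $P$ is its signed crossing number averaged over all directions of projection. It equals the writhe of the curve obtained by rounding the corners with small circular arcs, whose tantrix joins successive edge directions by geodesics. With $\deg$ denoting the highest power of $a$, we define
\[
D(P)=Wr(P)+\deg\Gamma(P).
\]

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(a)] Suppose that a moving polygon passes transversally through itself at one point, interior to two edges. Let $P_1,P_2$ be the two polygons into which this point divides it. Then
\[
D(\text{just before})\le\max\bigl\{D(\text{just after}),\ D(P_1)+D(P_2)+5\bigr\}.
\]
\item[(b)] An embedded closed polygon with $N$ edges has $D\le7(N-3)$.
\end{enumerate}
\end{lem}

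\begin{proof}
(a) The two limiting writhes are $w\pm1$, where $w$ averages the crossings other than the double point. Separating $P_1$ from $P_2$ creates at most four crossings in any projection, so $w\le Wr(P_1)+Wr(P_2)+2k+4$. Multiply \eqref{eq:skein} by $a^w$ and compare highest powers.

(b) We use induction on $N$; a triangle has $D=0$. For $N\ge4$ we may assume general position, since $D$ is continuous. \emph{Flatten} a vertex: move it along a straight line to the midpoint of its two neighbours. Two edge directions move, each through less than $\pi$ on a fixed great circle. The tantrix therefore sweeps out at most two spherical triangles, and until the first self-passage $D$ changes by at most $2$. If there is no self-passage we reach a polygon with $N-1$ edges. At a self-passage the two parts have $N_1,N_2\ge3$ edges with $N_1+N_2=N+2$, so $D(P_1)+D(P_2)\le7(N-4)$. Apply (a) at each passage in turn. As the accumulated continuous change of $D$ never exceeds $2$, we obtain $D\le2+5+7(N-4)$.
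\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Reflection in a vertical plane reverses the signs of $R$ and of the $\Theta_i$, and preserves collisions. So it suffices to bound $R-\sum\Theta_i$ from above.

\emph{Step 1: polygons.} We consider piecewise linear paths $p\colon[0,L]\to\R^3$ from $r(0)$ to $r(L)$, completed by a fixed planar polygonal closure whose first and last edges are vertical. The ends of the arcs will always be vertices, and
\begin{equation}\label{eq:cone}
\text{the edges of $p$ over $I_i$ lie in the convex cone generated by $t(I_i)$.}
\end{equation}
Give these edges the \emph{pole} $\alpha_i$, and give the two adjoining closure edges the pole $e_3$. Suppose that at a vertex of $p$ the direction changes from $u$ to $u'$ and the pole from $\alpha$ to $\alpha'$. Assign to this vertex the sum of the signed areas of the spherical triangles $(\alpha,u,u')$ and $(\alpha,u',\alpha')$. Both lie in an open hemisphere, so the sum varies continuously and has modulus at most $4\pi$. Let $\cA(p)$ be the total over all vertices of $p$. When an edge direction $u$ moves, the geodesic from $u$ to its pole is counted with opposite signs at the two ends of the edge. Hence $\cA$ changes by exactly the area swept out by the tantrix.

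Let $p_0$ be inscribed in $r$ at the points of a very fine dyadic grid, and let $P_0$ be the corresponding closed polygon. With corners rounded and a suitable director, $p_0$ approximates the rod. So $P_0$ is unknotted, and $R$ differs by at most $1$ from $2\pi Wr(P_0)$ plus the twist angle along $p_0$. Compute this angle on each arc by \eqref{eq:chi}. A vertex interior to $I_i$ contributes to $\int(1-\cos\vartheta)\,d\psi$ precisely the area of $(\alpha_i,u,u')$. Therefore
\begin{equation}\label{eq:start}
R-\sum\Theta_i\le2\pi D(P_0)-\cA(p_0)+Cn .
\end{equation}

\emph{Step 2: coarsening.} We deform $p$ and mark certain pairs $x<x'$ with $p(x)=p(x')$, called \emph{cuts}. Smoothing at the cuts decomposes the closed path into polygons $P$. Each is embedded, though different ones may meet. Cut points are not counted as vertices in $\cA$. We arrange that
\[
W=\sum_PD(P)-\frac{\cA(p)}{2\pi}+5\,\#\{\text{cuts}\}
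\]
never decreases.

Treat in turn, in order of increasing length, the dyadic intervals $Q$ that lie in an arc and are longer than the initial mesh. If $Q$ contains a cut point, do nothing. Otherwise both halves of $Q$ carry a single edge, and we flatten the middle vertex. The moving edges do not end at cut points, so $W$ is constant as long as the polygon containing them does not pass through itself. At a self-passage Lemma~\ref{lem:D}(a) offers two options, at least one of which does not decrease $W$: continue the motion, or stop it and mark the double point as a cut. We take such an option. The edges through a new cut point never move again, since every interval treated later that contains such an edge also contains the cut point.

Flattening preserves \eqref{eq:cone}. Also, while intervals of length $\ell$ are being treated, $p(Q')\subset\conv r(Q')$ for every dyadic $Q'$ of length at least $\ell$. In particular the closure is never crossed. By \eqref{eq:cone}, $p$ is injective on the union of two adjacent arcs. So a cut made at length $\ell$ is a collision $(x,x',\ell)$. Each cut joins two points of the same polygon, so the cuts are non-crossing.

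To ensure that self-passages are transversal and occur one at a time, we perturb the vertices into general position before each move. The number of moves is bounded in advance, so the total effect on $W$, on the edge directions and on the positions can be made arbitrarily small. Only finitely many compact convex hulls are involved, so sufficiently small perturbations create no false collisions.

\emph{Step 3: counting.} Let $\cT$ be the shadow of the cuts. Every interval that was not completely flattened belongs to $\cT$, and different cuts were made during the treatment of different members of $\cT$. The final polygons therefore have at most $n+3\,\#\cT+C$ vertices in total. By Lemma~\ref{lem:D}(b) the final value of $W$ is at most $C(n+\#\cT)$. The same then holds for its initial value, and \eqref{eq:start} completes the proof.
\end{proof}

\section{Results: The critical torque}\label{sec:crit}

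We first show that $R$ has an exponential moment on $\cU_L$, and then construct the configurations that cause divergence. In the first part $L\ge2$ is a power of two.

Call a random variable $\xi\ge0$ \emph{tame} if $\E e^\xi\le2$. If countably many variables $U_\iota$ satisfy $\sum\E e^{U_\iota}\le1$, then $\sup U_\iota^+$ is tame. This union bound turns estimates for fixed intervals into estimates for intervals that depend on the chain. We need three such estimates. In the first, a \emph{tree} is a finite family of dyadic intervals that contains the parent of each of its members other than $[0,L]$.

\begin{lem}\label{lem:rough}
There are an absolute constant $C_1\geq1$ and a tame $\xi_1$ such that every tree $\mathcal Q$ satisfies
\[
\sum_{Q\in\mathcal Q}|Q|^{-1/2}\osc Q\le C_1\,\#\mathcal Q+\xi_1 .
\]
\end{lem}

\begin{proof}
There are at most $4^N$ trees with $N$ members. It therefore suffices to bound by $e^{CN}$ the exponential moment of the sum for one of them. Intervals longer than $1$ contribute at most $2$ each and can be omitted. In $\R^3$ we have $dt=d\mu-t\,ds$, where the martingale $\mu$ has bracket $(\mathrm{Id}-t\otimes t)\,ds$. The drift contributes at most $N$. Let $\Phi(\mu)$ be the sum with $t$ replaced by $\mu$; it is a seminorm of the path. If $b$ is an independent real Brownian motion, then $B=\mu+\int t\,db$ is a Brownian motion in $\R^3$ and $\E[B\,|\,t]=\mu$. By Jensen's inequality $\E e^{\Phi(\mu)}\le\E e^{\Phi(B)}$.

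Scaling gives $\E\Phi(B)\le CN$. The Lipschitz constant $\Lambda$ of $\Phi$ in the Cameron--Martin norm satisfies
\[
\Lambda^2\le\Bigl\|\sum_{Q}|Q|^{-1/2}1_Q\Bigr\|_{L^2}^2\le2N\sum_{k\ge0}2^{-k/2},
\]
because overlapping dyadic intervals are nested. Gaussian concentration now gives $\E e^{\Phi(B)}\le e^{\E\Phi(B)+\Lambda^2/2}\le e^{CN}$.
\end{proof}

A \emph{pattern} consists of a partition of $[0,L]$ into dyadic intervals $I_1,\dots,I_n$ of length at most $1$, and a set $\cG$ of pairs $\kappa=(i,j)$ with $j\ge i+2$, no two of which satisfy $i<i'<j<j'$. These pairs are non-crossing chords of an $n$-gon. Hence $\#\cG\le2n$, and there are at most $C^n$ patterns with $n$ intervals. We write
\[
\nu=\sum_i|I_i|^{-1/2}\ge n,\qquad \rho_\kappa=\min\{1,\dist(r(I_i),r(I_j))\}.
\]

\begin{lem}\label{lem:dist}
There is a tame $\xi_2$ such that every pattern satisfies
\[
\sum_{\kappa\in\cG}\log(1/\rho_\kappa)\le C(\nu+\xi_2).
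\]
\end{lem}

\begin{proof}
We use a theorem of Kusuoka \& Stroock \cite{KS}. Consider a diffusion in Euclidean space whose coefficients have bounded derivatives of all orders. If the noise fields and their iterated brackets, with each other and with the drift, span at the starting point, then its density at time $s\le1$ is at most $Cs^{-q}$ for some $q$. For $(t,r)$ the noise fields are the rotations $V_k$ of $S^2$ and the drift is $V_0=t\cdot\nabla_r$. The condition holds because $[V_k,V_0]=(e_k\times t)\cdot\nabla_r$ and $\sum_k[V_k,[V_k,V_0]]=-2V_0$. (To work in $\R^6$, give $t$ an independent radial diffusion confined to $(\frac12,2)$.) By symmetry and the Markov property, $r(x+s)$ has conditional density at most $C\min\{s,1\}^{-q}$ given the chain on $[0,x]$.

Fix a pattern and $\kappa=(i,j)$, and condition on the chain up to the end of $I_{j-2}$. Cover $I_i$ and $I_j$ by $O(1/\eps)$ intervals of length $\eps$. The conditional probability of $\rho_\kappa<\eps$ is then at most $C\eps^{-2}\eps^3|I_{j-1}|^{-q}$. So the conditional mean of $\rho_\kappa^{-1/2}$ is at most $C|I_{j-1}|^{-q}$.

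For each $(i,j)\in\cG$, either $i$ is the smallest partner of $j$ or $j$ is the largest partner of $i$; otherwise two pairs would cross. Divide the pairs of the first kind into two classes according to the parity of $j$. Within a class each $j$ occurs at most once, and successive conditioning gives $\E\prod\rho_\kappa^{-1/2}\le\prod_jC|I_j|^{-q}\le e^{C\nu}$. The remaining pairs form two more classes, treated by reversing $s$. H\"older's inequality yields $\E\prod_{\cG}\rho_\kappa^{-1/8}\le e^{C\nu}$, and the union bound over patterns finishes the proof.
\end{proof}

The third estimate concerns two strands only. Fix $K\ge1$. Let $J,J'$ be non-overlapping intervals of length at most $1$, and let $m\ge0$ be an integer. Define $N_m(J,J')$ as the supremum, over all rigid motions $g$, of the number of dyadic $Q\subset J$ with
\[
|Q|\ge2^{-m}\qquad\text{and}\qquad\dist\bigl(r(Q),g\,r(J')\bigr)\le4K|Q|^{3/2}.
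\]
If $\osc J$ or $\osc J'$ exceeds $\delta$, or if either interval is empty, we set $N_m=0$ instead. Because of the supremum, $N_m$ depends only on the two shapes.

\begin{lem}\label{lem:two}
There are $\lambda>0$ and $C$, depending only on $K$, such that $\E e^{\lambda N_m(J,J')}\le e^{C(m+1)}$.
\end{lem}

This is proved in the appendix. We now combine the three estimates. The non-crossing property is essential: it ensures that no piece of the chain is counted for two different partners.

\begin{thm}\label{thm:moment}
There are absolute constants $M_0>0$ and $C$ such that $\E[e^{M_0|R|};\cU_L]\le e^{CL}$ whenever $L\ge2$ is a power of two.
\end{thm}

\begin{proof}
\emph{Step 1: the arcs.} Let $\cB$ be the tree of dyadic $Q$ with $|Q|>1$ or $\osc Q>\delta$. Take as arcs the maximal dyadic intervals outside $\cB$, so that $n=\#\cB+1$. Choose $\ell_0\le1$ with $\delta\ell_0^{-1/2}\ge2C_1$. At most $2L/\ell_0$ dyadic intervals have length at least $\ell_0$. Each shorter member of $\cB$ has $|Q|^{-1/2}\osc Q-C_1\ge\frac12\delta|Q|^{-1/2}$. Every arc is half of a member of $\cB$, so Lemma~\ref{lem:rough} gives
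\begin{equation}\label{eq:nu}
n\le\nu\le C(L+\xi_1).
\end{equation}
For a fixed partition, the increments $\Theta_i$, each stopped when $|t-\alpha_i|$ exceeds $\delta$, are independent. They are conditionally centred Gaussians of variance at most $1$. The union bound over partitions gives a tame $\xi_3$ with
\begin{equation}\label{eq:Theta}
\sum|\Theta_i|\le Cn+\xi_3 .
\end{equation}

\emph{Step 2: paired intervals.} On $\cU_L$ take the collisions provided by Theorem~\ref{thm:geom}. The pairs of arcs that they join form a pattern $\cG$. For $\kappa=(i,j)\in\cG$ let $J_\kappa\subset I_i$ and $J'_\kappa\subset I_j$ be the intervals spanned by the points of the collisions between these two arcs. A collision with one point inside $J_\kappa$ is nested between two collisions of $\kappa$, so its other point lies in $J'_\kappa$, and conversely. Hence \emph{all the intervals $J_\kappa,J_\kappa'$ are non-overlapping}.

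A collision of $\kappa$ has $\rho_\kappa\le2\ell$. So $\ell\ge2^{-m_\kappa}$, where $m_\kappa$ is the least integer with $2^{-m_\kappa}\le\rho_\kappa/2$. By Lemma~\ref{lem:dist},
\begin{equation}\label{eq:m}
\sum_\kappa(m_\kappa+1)\le C(\nu+\xi_2).
\end{equation}
Shrink $J_\kappa,J'_\kappa$ to the largest, possibly empty, subintervals $\tilde J_\kappa,\tilde J'_\kappa$ with ends in $2^{-m_\kappa}\mathbb Z$, and put
\[
N_\kappa=N_{m_\kappa}(\tilde J_\kappa,\tilde J'_\kappa)+N_{m_\kappa}(\tilde J'_\kappa,\tilde J_\kappa).
\]
For a fixed pattern, fixed integers $m_\kappa$ and fixed non-overlapping intervals, the $N_\kappa$ are independent. Given $m_\kappa$ there are at most $C2^{4m_\kappa}$ choices for its two intervals. Lemma~\ref{lem:two}, the Cauchy--Schwarz inequality and the union bound give a tame $\xi_4$ with
\begin{equation}\label{eq:N}
\sum_\kappa N_\kappa\le C(K)\Bigl(n+\sum_\kappa(m_\kappa+1)+\xi_4\Bigr).
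\end{equation}

\emph{Step 3: the shadow.} For each $Q\in\cT$ choose a collision responsible for it, belonging to $\kappa$ say. Let $Q'$ be the dyadic interval of length $|Q|$ that contains the other point of this collision. The convex hulls of $r(Q)$ and $r(Q')$ meet. Since $r$ is uniformly bi-Lipschitz on arcs, a given $\kappa$ and $Q'$ arise from a bounded number of $Q$. Call an interval $Q$ \emph{rough} if $\osc Q>K|Q|^{1/2}$. There are three cases.

(i) One of $Q,Q'$ is not contained in the corresponding interval $J_\kappa$ or $J_\kappa'$. It then contains an end of that interval. This accounts for a bounded number of $Q$ for each $\kappa$ and each length, hence for at most $C\sum(m_\kappa+1)$ in all.

(ii) Both are so contained, and one is rough. The rough one belongs to $\cT$ and determines $\kappa$. This accounts for at most $C_2N_{\rm rough}$ intervals, where $N_{\rm rough}$ is the number of rough members of $\cT$ and $C_2\geq1$ does not depend on $K$.

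(iii) Both are so contained, and neither is rough. Every point of $\conv r(Q)$ is within $2|Q|\osc Q$ of $r(Q)$, and likewise for $Q'$. So $\dist(r(Q),r(Q'))\le4K|Q|^{3/2}$, and $Q$ is counted in $N_\kappa$.

Lemma~\ref{lem:rough}, applied to the tree $\cB\cup\cT$, gives $KN_{\rm rough}\le C_1(n+\#\cT)+\xi_1$. We fix $K=2C_1C_2$. Then case (ii) can be absorbed in the left-hand side of the count, and
\[
\#\cT\le C\Bigl(n+\xi_1+\sum_\kappa(m_\kappa+1)+\sum_\kappa N_\kappa\Bigr).
\]
With Theorem~\ref{thm:geom} and \eqref{eq:nu}--\eqref{eq:N} we conclude that $|R|\le C(L+\xi_1+\xi_2+\xi_3+\xi_4)$ on $\cU_L$. H\"older's inequality completes the proof.
\end{proof}

For the converse we make the example of the Introduction precise. Let $\gamma$ be a unit-speed $C^2$ curve with $|\ddot\gamma|\le\eps^{-1/2}$ and $|\dot\gamma\cdot e_2|\le\frac12$. Say that the chain is \emph{on course} at $s$, with parameter $u$, if
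\[
r(s)-\gamma(u)\perp\dot\gamma(u),\qquad|r(s)-\gamma(u)|\le\tfrac1{10}\eps^{3/2},\qquad|t(s)-\dot\gamma(u)|\le\tfrac1{10}\eps^{1/2}.
\]

\begin{lem}\label{lem:tube}
There are absolute constants $p_0,\eps_0>0$ such that the following holds for $\eps<\eps_0$. If the chain is on course at $s$ with parameter $u$, then with conditional probability at least $p_0$:
\begin{enumerate}
\item[(i)] $|r(s+x)-\gamma(u+x)|\le\eps^{3/2}$ and $|t(s+x)-\dot\gamma(u+x)|\le\eps^{1/2}$ for $0\le x\le\eps$;
\item[(ii)] the chain is on course at $s+\eps$ with parameter $u+\eps+O(\eps^2)$;
\item[(iii)] $\beta_{e_2}$ oscillates by at most $\eps^{1/4}$ on $[s,s+\eps]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the probability tends to zero along a sequence of data with $\eps\to0$. Divide $x$ by $\eps$, and divide the components of $r-\gamma$ and $t-\dot\gamma$ normal to $\dot\gamma(u)$ by $\eps^{3/2}$ and $\eps^{1/2}$. Along a subsequence these converge in law to $Y=y+\int V$ and $V=v+B-f$ on $[0,1]$. Here $B$ is planar Brownian motion, $f$ is $1$-Lipschitz with $f(0)=0$, and $|y|,|v|\le\frac1{10}$. The components along $\dot\gamma(u)$ are $O(\eps^2)$ and $O(\eps)$ as long as the rescaled normal ones are bounded.

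The cubic with initial value and slope $(y,v)$ and final value and slope $(0,0)$ is bounded by $\frac14$, as is its derivative. With positive probability $V$ stays within distance less than $\frac1{100}$ of that derivative. This is an open condition, and it implies (i) and (ii) for small $\eps$. While $t$ stays away from $\pm e_2$, the angle $\beta_{e_2}$ is an It\^o process with bounded coefficients, so the probability that (i) holds and (iii) fails tends to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence of the limit.} Join chains of lengths $L$ and $L'$ by a piece of unit length on which $\theta<5\pi/12$. By the analogue of \eqref{eq:FK} for this larger cap, the weight of the piece is at least the Dirichlet heat kernel of the cap, which is bounded below on $\Sigma\times\Sigma$. Lemma~\ref{lem:R} then gives $Z_{L+L'+1}\ge cZ_LZ_{L'}$. So $\log(cZ_{L-1})$ is superadditive for $L>1$, and by \eqref{eq:lower} it is locally bounded below. By Fekete's lemma $G$ exists, and
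\begin{equation}\label{eq:fekete}
Z_L\le c^{-1}e^{(L+1)G}\qquad\text{for all }L>0 .
\end{equation}
The function $G$ is convex in $M$, and even by reflection. Since $0<z(L)\le L$, its finiteness does not depend on $F$. Put $M_c=\sup\{M:G(0,M)<\infty\}$. Theorem~\ref{thm:moment} gives $M_c\ge M_0$. It remains to prove the two divergence statements, for a fixed $L>0$.

\emph{The guiding curves.} We start from a smooth curve in the plane spanned by $e_1$ and $e_3$. It rises vertically from the origin, its lowest point, passes $N$ times along a segment $\sigma$ of length $L/10N$, and leaves vertically upwards. We arrange that after length $L/2$ it is on its final ray and above all its earlier points. There are two versions.
\begin{enumerate}
\item[(A)] $N=2$ and $\sigma$ is horizontal. The curve runs out along $\sigma$, round a loop beyond its far end, and back along $\sigma$.
\item[(B)] $\sigma$ is vertical and is one side of a narrow oval, of which the curve makes $N-1$ laps. All passages along $\sigma$ are upward.
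\end{enumerate}
Add a non-decreasing $e_2$-coordinate that grows by $3\eps^{3/2}$ in the middle of the loop, or on the far side of each lap. Then rotate the cross-sections of the $N$ strands about $\sigma$, through an angle that changes along $\sigma$ from $0$ to $\pm2\pi k$ according to a fixed smooth profile. The curvature of the result $\gamma$ is at most $CN\eps^{3/2}k^2/|\sigma|^2+O(1)$, where $O(1)$ refers to $\eps\to0$. So Lemma~\ref{lem:tube} applies for small $\eps$ if
\[
k=\bigl\lfloor c\,|\sigma|/(\eps\sqrt N)\bigr\rfloor ,
\]
with $c$ a small absolute constant. Distinct strands of $\gamma$ are at least $(3-o(1))\eps^{3/2}$ apart. The rotation inserts $k$ full twists, so $w_{e_2}(\gamma)=\pm kN(N-1)+O(1)$, and we choose the sign to be that of $M$. In version (A), $\gamma$ is unknotted, because turning the loop undoes the twists.

The chain is on course at $s=0$ with probability at least $c\eps$. Apply Lemma~\ref{lem:tube} $\lceil L/\eps\rceil$ times. On the resulting event the chain is a normal graph over $\gamma$ in an embedded tube. It is spanning, and is isotopic to $\gamma$ through curves whose tangents avoid $\pm e_2$. By Lemma~\ref{lem:R}(a), $R=2\pi w_{e_2}(\gamma)+O(\eps^{-3/4})$. The event therefore contributes to the partition function at least
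\[
\exp\Bigl(\frac L\eps\bigl(c\,|M|\sqrt N-\log(1/p_0)-o(1)\bigr)\Bigr),
\]
again with $c$ absolute. Let $\eps\to0$. In version (A) this tends to infinity once $|M|$ exceeds an absolute constant $M_1$, which proves (b) and shows that $M_c\le M_1$. In version (B) it does so for any $M\ne0$ if $N$ is large enough, which proves (c).
\end{proof}

\section{Results: Fuller's formula at high tension}\label{sec:tension}

At high tension the chain fails to be directed only on rare stretches. We show that these can be enclosed in unknotted spanning rods, to which Theorem~\ref{thm:main} applies at zero tension.

\begin{proof}[Proof of Theorem~\ref{thm:MN}]
The lower bound in \eqref{eq:sandwich} follows from \eqref{eq:lower}. In the rest of the proof constants may depend on $M$ but not on $F$.

\emph{Step 1: clusters.} Put $\ell=F^{-1/2}$, let $L$ be a multiple of $\ell$, and divide $[0,L]$ into \emph{cells} of length $\ell$. A cell is \emph{bad} if $t$ leaves $\Sigma$ on it. It is \emph{covered} if it lies in a run of consecutive cells of which at least one fifth are bad. In particular bad cells are covered. A \emph{cluster} is a maximal run of covered cells. It is a union of runs of the kind just described, which can be chosen so that no cell lies in more than two. So at least one tenth of its cells are bad.

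Consider an uncovered cell starting at $x$, and a point $s<x$ in the $k$th cell before it. Let $b$ of these $k$ cells be bad. If $b=0$ then $z(s)<z(x)$. Otherwise $k\ge5b$, and $z(x)-z(s)\ge\ell\bigl(\frac12(k-1-b)-b\bigr)>0$. In the same way, all points after the cell are higher than its end. Hence on $\cU_L$ each cluster carries a spanning rod with end tangents in $\Sigma$. By Lemma~\ref{lem:R}(b) these rods are unknotted, and $e^{Fz(L)+MR}$ factorises over the clusters and the directed stretches between them.

\emph{Step 2: weights.} All factors are invariant under rotation about $e_3$. By the Markov property we may regard them as positive operators on functions of $\theta$. Norms refer to the uniform probability measure on $S^2$.

A trial function of width $F^{-1/4}$ shows that $G_0\ge F-C\sqrt F$. The potential in $H$ is at most $F+C$, and the heat kernel of $S^2$ at time $\ell$ is at most $C/\ell$. A directed stretch of length $u\ge\ell$ therefore satisfies
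\begin{equation}\label{eq:good}
\|e^{uH}\|_{1\to\infty}\le\|e^{\ell H/2}\|_{2\to\infty}^2\,e^{(u-\ell)G_0}\le C\sqrt F\,e^{uG_0}.
\end{equation}

The norm from $L^\infty$ to $L^1$ of a cluster of $k$ cells is at most $e^{Fk\ell}\,\E[e^{MR}\,\Xi;\,\cU_{k\ell}]$, where
\[
\Xi=\exp\Bigl(-F\int_0^{k\ell}(1-\cos\theta)\,ds\Bigr)\,1\{\text{at least $k/10$ cells are bad}\}\le1 .
\]
On a bad cell either $\theta\ge\pi/4$ throughout, which gives a factor $e^{-cF\ell}$, or $\theta$ varies by at least $\pi/12$, which has conditional probability at most $Ce^{-c/\ell}$. Summing over the possible sets of bad cells gives $\E\,\Xi\le e^{-ck\sqrt F}$ for large $F$. Choose $q>1$ with $q|M|<M_c$. By \eqref{eq:fekete}, $Z_{k\ell}(0,qM)\le C^k$. H\"older's inequality now bounds the norm of the cluster by
\begin{equation}\label{eq:bad}
e^{Fk\ell}\,C^k\,(\E\,\Xi)^{1-1/q}\le e^{k\ell G_0}\,e^{-ck\sqrt F}.
\end{equation}

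The number of directed stretches exceeds the number of covered cells by at most one. Multiplying \eqref{eq:good} and \eqref{eq:bad}, and summing over all possible sets of covered cells, we find
\[
Z_L(F,M)\le C\sqrt F\,e^{LG_0}\bigl(1+C\sqrt F\,e^{-c\sqrt F}\bigr)^{L\sqrt F}.
\]
This proves \eqref{eq:sandwich}, with a smaller $c$.

\emph{Step 3: the eigenvalue.} By the variational principle, $G_0(F,M)-G_0(F,0)$ lies between the mean values of $\frac12M^2\tan^2(\theta/2)$ in the ground states of $H$ at torques $0$ and $M$. We apply the harmonic approximation for a non-degenerate potential well \cite{Simon}. In the variable $x\in\R^2$ with $|x|=F^{1/4}\theta$, both ground states converge, together with their second moments, to that of $-\frac12\nabla^2+\frac12|x|^2$. In that state $|x|^2$ has mean $1$. Both mean values are therefore $(1+o(1))M^2/(8\sqrt F)$, and \eqref{eq:MN} follows from \eqref{eq:sandwich}.
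\end{proof}

\section{Critique of the hypotheses}\label{sec:critique}

\textbf{Knots are not negligible.}
Knotted configurations are often kept in a simulation on the grounds that they are rare \cite{RM}. Theorem~\ref{thm:main}(c) does not contradict the use of such samples for the variance of the writhe. It does show that in the continuum model they cannot be reweighted to any non-zero torque, however short or taut the chain. The divergence is distinct from that in \cite{BM}, since it occurs for the true link and does not involve the singularity of the Euler angles.

\textbf{Thickness.}
We have given the rod no thickness, which is the hardest case for upper bounds. One may add a hard core by requiring $|r(s)-r(s')|\ge d$ whenever $|s-s'|\ge2d$. This only removes configurations, and it removes no directed ones. The partition function then lies between those defining $G_0$ and $G$. So \eqref{eq:sandwich} and \eqref{eq:MN} hold for its upper and lower exponential growth rates, uniformly in $d$. Above $M_c$ the ideal model has no finite free energy at any tension, and some further physical ingredient is needed.

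\textbf{The supports.}
The two plates prevent the rod from looping round its ends and so fix the closure, as in the simulations of Vologodskii \& Marko \cite{VM}. We let the end tangents vary in a cap, which allows chains to be joined without conditioning on events of probability zero. We have not treated closed rods, or a bead of finite size.

\textbf{The value of $M_c$.}
Our proof gives no useful numerical value for $M_c$. It does not decide what happens at $|M|=M_c$, or whether one can take $M_1=M_c$. We conjecture that one can, and that $M_c$ is the torque at which a single two-strand ply collapses. A proof along the present lines would need a sharp constant in Theorem~\ref{thm:geom}.

\section{Discussion}\label{sec:disc}

After \cite{HPP}, the writhe of a curve between two planes was developed further by Berger \& Prior \cite{BP}; Lemma~\ref{lem:R} collects familiar properties in that setting. Neukirch \& Starostin \cite{NS} showed how Fuller's formula fails on plies. Theorem~\ref{thm:geom} is a converse of sorts: on an unknotted rod, a large failure of the local formulae requires many near-contacts, arranged as in a branched ply.

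To our knowledge neither the finiteness of the free energy nor \eqref{eq:MN} had been proved for the chain with its true link and knot constraint. Both sides of the earlier debate turn out to describe a real regime. Below $M_c$ the continuum model needs no cut-off, as Rossetto \& Maggs \cite{RM} inferred from their simulations, provided that knots are excluded. At large torque the thin plies of Samuel, Sinha \& Ghosh \cite{SSG} do make it singular. The boundary between the finite and the infinite regime is set by the torque alone. The competition in a ply between torque and confinement entropy goes back to Marko \& Siggia \cite{MS}, who use Odijk's scaling \cite{Odijk}. That torque drives knotting was observed numerically for lattice walks by Dagrosa, Owczarek \& Prellberg \cite{DOP}.

Several tools are borrowed. Bounds on the writhe of a diagram in terms of its knot type are due to Bennequin \cite{Ben} and, through degrees of the HOMFLYPT polynomial, to Morton \cite{Morton} and Franks \& Williams \cite{FW}. They involve the number of Seifert circles, which Diao \cite{Diao} related to length for links of positive thickness. Our chain has no thickness, and for this reason we keep track of where the skein relation is applied. The splitting of one loop into two independent ones in \eqref{eq:skein}, and the non-crossing structure that results, are familiar from the loop equations of Makeenko \& Migdal \cite{MM}. The decomposition in Section~\ref{sec:tension} follows the usual treatment of stretched polymers by cut points; see Ioffe \& Velenik \cite{IV}.

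\appendix
\section{Proof of Lemma~\ref{lem:two}}

\emph{Step 1: reduction to two graphs.}
Normalise each strand to start at the origin with a standard frame. For a given placement $g$, either the initial tangents have non-negative inner product, or reversing the second strand makes the inner product at least $-\delta$. Reversal preserves the law. So it suffices to take the supremum over placements with inner product at least $-\delta$. Only translations of size at most $4K+2$ matter. These placements have a net of $C2^{9m}$ elements that is accurate to $2^{-3m/2}$ on the unit ball. It therefore suffices to prove the estimate for one fixed placement, with $4K$ replaced by $K'=4K+1$.

In this appendix $z$ denotes height along the bisector of the two initial tangents. If both oscillations are at most $\delta$, all tangents make an angle less than $\pi/3$ with this direction. The strands are then graphs $X_1(z),X_2(z)\in\R^2$ of slope less than $\sqrt3$. As long as this bound holds, the slope $V_k$ is a smooth image of a time-changed spherical Brownian motion, so
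\begin{equation}\label{eq:kolm}
dX_k=V_k\,dz,\qquad dV_k=b(V_k)\,dz+\varsigma(V_k)\,dB_k,
\end{equation}
with $B_1,B_2$ independent. We modify $b$ and $\varsigma$ for $|V|>\sqrt3$ to be smooth, bounded and Lipschitz, with $\varsigma\varsigma^T$ uniformly elliptic, and continue both solutions for all later $z$. Let $z=0$ be the greater of the two initial heights. Put $Y=X_1-X_2$ and $V=V_1-V_2$.

For an absolute constant $\eta\in(0,1)$, to be chosen, define
\[
E_j=\{z\in[0,1]:|Y(z)|\le\eta\,2^{-3j/2}\}.
\]
Let $S_j$ be the least number of intervals of length $2^{-j}$ that cover $E_j$. Consider a counted interval $Q$ of length $2^{-j}$. For each $j$, at most $C$ of these come within $K'|Q|$ in height of an end of the second strand. Each of the others contains a point at whose height $|Y|\le3K'|Q|^{3/2}$. This height lies in $E_{j-j_*}$ if $j\ge j_*$, where $j_*$ is fixed so that $\eta2^{3j_*/2}\ge3K'$. Since $dz/ds\ge\frac12$, the total count is at most
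\begin{equation}\label{eq:count}
C\Bigl(m+1+\sum_{j=0}^mS_j\Bigr).
\end{equation}

\emph{Step 2: a hitting estimate.}
We claim that from any initial state, and for $h,\eps\le1$,
\begin{equation}\label{eq:hit}
\P\Bigl(\min_{h\le z\le2h}|Y(z)|\le\eps h^{3/2}\Bigr)\le C_3\,\eps .
\end{equation}
By Konakov, Menozzi \& Molchanov \cite[Theorem 2.1]{KMM}, for $z\le2$ the transition density of \eqref{eq:kolm} is at most a constant times that of the same system with $b=0$ and $\varsigma$ a suitable multiple of the identity. Put $w=\eps h^{3/2}$. If the event occurs, then either $|Y(h)|\le2w$, or during $[h,2h]$ the path $Y$ travels a distance at least $w$ within the disc of radius $2w$. The first alternative has probability at most $C\eps^2$. For the second, let $(y,v)$ be the initial value of $(Y,V)$. The Gaussian bound gives
\[
\E\int_h^{2h}|V|\,1_{\{|Y|\le2w\}}\,dz\le\frac{Cw^2}{h^3}\,(|v|+\sqrt h)\int_h^{2h}e^{-c|y+vz|^2/h^3}\,dz\le\frac{Cw^2}{h^{3/2}},
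\]
because the last integral is at most $C\min\{h,h^{3/2}/|v|\}$. Markov's inequality proves \eqref{eq:hit}.

\emph{Step 3: encoding by stopping times.}
Select points as follows. Start with the point $0$ and give it level $m$. For $j=m,m-1,\dots,0$, add a maximal set of points of $E_j$ at distance at least $2^{-j}$ from each other and from all points already selected, and give them level $j$. List all the points as $0=x_0<x_1<\dots<x_k$, with levels $j_0=m,j_1,\dots,j_k$. Then
\begin{equation}\label{eq:sep}
x_i-x_{i-1}\ge\max\{2^{-j_i},2^{-j_{i-1}}\}.
\end{equation}
The set $E_j$ lies within $2^{-j}$ of the points of level at least $j$. So $S_j$ is at most $C2^j$ times the measure of the union of the intervals $[x_i-2^{-j},x_i]$ with $j_i\ge j$. This gives
\begin{equation}\label{eq:Sj}
S_j\le C+C\sum_{i\ge1:\ j_i\ge j}\min\{1,2^j(x_i-x_{i-1})\};
\end{equation}
note that by \eqref{eq:sep} the minimum is $1$ whenever $j_{i-1}<j$.

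Set $T_0=0$. Given $T_{i-1}\le x_{i-1}$, define the integer $l_i\ge0$ by $2^{-l_i}\le x_i-T_{i-1}<2^{1-l_i}$, and let
\begin{equation}\label{eq:T}
T_i=\min\bigl(E_{j_i}\cap[T_{i-1}+2^{-l_i},\,T_{i-1}+2^{1-l_i}]\bigr).
\end{equation}
Then $T_i\le x_i$. By \eqref{eq:sep} the integers $a_i=j_i-l_i$ and $a'_i=j_{i-1}-l_i$ are non-negative. They determine the sequence $(j_i,l_i)$, and telescoping gives $\sum a'_i\le m+\sum a_i$. Summing \eqref{eq:Sj} over $j$ we obtain
\begin{equation}\label{eq:sumS}
\sum_{j=0}^mS_j\le C(m+1)+C\sum_{i=1}^k(1+a_i).
\end{equation}

For a \emph{fixed} sequence $(j_i,l_i)$, formula \eqref{eq:T} defines stopping times, with $\min\emptyset=\infty$. By \eqref{eq:hit} and the strong Markov property they are all finite with probability at most $\prod_iC_3\eta\,2^{-3a_i/2}$. We sum over all sequences that can occur, using $\prod2^{-a_i}\le2^{m/2}\prod2^{-(a_i+a'_i)/2}$:
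\[
\E\,2^{\frac12\sum(1+a_i)}\le2^{m/2}\sum_{k\ge0}\Bigl(\sqrt2\,C_3\,\eta\sum_{a,a'\ge0}2^{-(a+a')/2}\Bigr)^k\le2^{1+m/2},
\]
provided that $\eta$ is small enough. Together with \eqref{eq:count} and \eqref{eq:sumS} this proves the lemma.\qed

\end{document}
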